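\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[width=5.65in,height=8.0in,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\K}{{\Bbbk}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\Yb}{{\overline Y}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\OT}{R}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cl}{cl}
\newcommand{\vol}{{\rm vol}}
\newcommand{\M}{{\mathsf M}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
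\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{question}[prop]{Question}

\begin{document}

\title[Syzygies of the Orlik-Terao algebra]
{The syzygies of the Orlik-Terao algebra are not combinatorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\OT(\A)$ be the Orlik-Terao algebra of a hyperplane arrangement $\A$ over an algebraically closed field. We express all graded Betti numbers of $\OT(\A)$ through the cohomology of explicit complexes of internal zonotopal spaces. The degrees of the minimal relations turn out to depend only on the intersection lattice, but the higher syzygies do not. In fact, the cohomology in degrees at least two of any finite complex, with coefficients in any rank-one local system, occurs along a diagonal of such a Betti table, for a lattice that is independent of the local system.

We deduce that neither the Cohen-Macaulay type nor the Poincar\'e series of $\OT(\A)$ is combinatorial. Using the modular decomposition of $\OT(\A)$, we also show that the Betti numbers fail to be combinatorial even for supersolvable arrangements.
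\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We first recall the invariants that we study, and then describe our results.

\subsection{Reciprocal planes and their syzygies}
Fix an algebraically closed field $\K$, of any characteristic. Let $\A$ be a central, essential arrangement of $n\geq1$ hyperplanes in an $\ell$-dimensional vector space $V$, defined by linear forms $f_1,\ldots,f_n$. Its {\em Orlik-Terao algebra}~\cite{OT94} is
\[
\OT(\A)=\K[1/f_1,\ldots,1/f_n]\subseteq\K(V),
\]
and $Y(\A)=\Spec\OT(\A)$ is its {\em reciprocal plane}. Write $\OT(\A)=S/I(\A)$, where $S=\K[y_1,\ldots,y_n]$ and $y_i$ maps to $1/f_i$.

\begin{defn}
The {\em graded Betti numbers} of $\OT(\A)$ are
\[
\beta_{p,j}(\A):=\dim_\K\Tor^S_p(\OT(\A),\K)_j.
\]
An invariant of arrangements over $\K$ is {\em combinatorial} if it depends only on the intersection lattice $L(\A)$ or, equivalently, on the matroid of $\A$.
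\end{defn}

The study of $\OT(\A)$ has been guided by its resemblance to the Orlik-Solomon algebra, all of whose invariants are combinatorial. The equations of $Y(\A)$ involve the coefficients of the $f_i$, but its basic invariants do not. Its Hilbert series is
\begin{equation}\label{eq:hilb}
h(\OT(\A),t)=\pi(\A,t/(1-t)),
\end{equation}
where $\pi(\A,t)$ is the Poincar\'e polynomial~\cite{Ter02,Ber10}. Proudfoot and Speyer~\cite{PS06} showed that $\OT(\A)$ is Cohen-Macaulay, and that the initial ideals of $I(\A)$ are the Stanley-Reisner ideals of the broken circuit complexes. Ardila and Boocher~\cite{AB16} showed that the closure of $Y(\A)$ in $(\P^1)^n$ has combinatorial multigraded Betti numbers.

The Betti numbers of $\OT(\A)$ itself have been harder to describe; see \cite[\S5]{Sch12} for a survey. Schenck and Toh\v aneanu~\cite{ST09} studied the linear syzygies, and Schenck~\cite{Sch11} related them to nets and resonance varieties. Denham, Garrousian and Toh\v aneanu~\cite{DGT14} proved that $\OT(\A)$ is free over $\OT(\A_X)$ for a modular flat $X$, and that it is Koszul when $\A$ is supersolvable. (The converse was recently disproved by Le, Lowen and McCullough~\cite{LLM26}.) They also found the Betti numbers and the Poincar\'e series for generic arrangements, and classified the quadratic complete intersections. Le and R\"omer~\cite{LR13} treated complete intersections and linear resolutions. In each of these cases, the answer is combinatorial. It was observed in \cite[Ex.~1.4]{ST09} that the syzygies of the {\em subideal} of $I(\A)$ generated by quadrics are not. To our knowledge, the question for $\OT(\A)$ has remained open.

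\subsection{Zonotopal spaces and local systems}
Our first result computes the Betti numbers of every arrangement, in the manner of Hochster's formula. To each subset $Z$ of the hyperplanes one attaches a graded space of polynomials $\PP(Z)$, the {\em internal zonotopal space} of Holtz and Ron~\cite{HR11} and Ardila and Postnikov~\cite{AP10}. As $Z$ runs over the spanning sets of a flat $X$, the inclusions between these spaces form a cochain complex $\PP^\bullet(X)$. We show (Theorem~\ref{thm:formula}) that
\begin{equation}\label{eq:intro_formula}
\beta_{p,j}(\A)=\sum_{X\in L(\A)}\dim_\K H^p(\PP^\bullet(X))_{j-\rho(X)},
\end{equation}
where $\rho$ denotes rank. The closest earlier work is that of Crowley and Proudfoot~\cite{CP25}. In characteristic zero, they identify $\PP(Z)$ with a space of sections on the variety of Ardila and Boocher, and they show that the duals of these spaces are the multiplicity spaces in a resolution of its structure sheaf. Restricted to $Y(\A)$, their resolution is usually far from minimal. Formula \eqref{eq:intro_formula} says exactly what cancels.

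It follows that the numbers $\beta_{1,j}(\A)$ are combinatorial, and that the whole Betti table is when $n-\ell\leq2$ (Corollary~\ref{cor:generators}). Our main result is that, beyond this range, the lattice loses control in a strong sense. For any finite connected simplicial complex $K$, we construct a matroid whose realizations $\A$ map onto the set of rank-one local systems $\lambda$ on $K$, in such a way that
\begin{equation}\label{eq:intro_univ}
\beta_{p,\ell+1}(\A)=\dim_\K H^{p-1}(K;\lambda(\A))\qquad\text{for all $p\geq3$}
\end{equation}
(Theorem~\ref{thm:universal}). Taking $K$ to be a torus, we find two arrangements of $39$ hyperplanes, defined over $\Q$, with the same lattice and diffeomorphic complex complements, whose Orlik-Terao algebras have different Cohen-Macaulay types and different Poincar\'e series (\S\ref{ss:torus}). Other choices of $K$ show that the locus where the Betti numbers jump can be arbitrarily singular, even though the space of realizations is smooth and irreducible (Corollary~\ref{cor:murphy}).

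These arrangements have very few dependencies, and one might hope for better behaviour in the supersolvable case. There, $I(\A)$ has a quadratic Gr\"obner basis, and the modular decomposition of \cite{DGT14} builds $\OT(\A)$ from fibres defined by monomials. In Section~\ref{sec:ss}, we use that decomposition to show that the Betti numbers are indeed combinatorial if the exponents are at most $3$. On the other hand, we construct supersolvable arrangements with the same lattice, with exponents $1,14,4,\ldots,4$, whose Betti numbers differ (Theorem~\ref{thm:ss}).

\section{Background}
\subsection{Internal zonotopal spaces}
Let $[n]=\set{1,\ldots,n}$. For $Z\subseteq[n]$, let $W_Z$ be the span of the forms $f_i$ with $i\in Z$. We write
\[
\rho(Z)=\dim W_Z,\qquad \nu(Z)=\abs{Z}-\rho(Z),\qquad \cl(Z)=\set{i\colon f_i\in W_Z},
\]
and we identify flats with the subsets $X$ for which $\cl(X)=X$. A {\em coatom of $Z$} is a maximal subset $H\subset Z$ of rank $\rho(Z)-1$. An element $i$ is a {\em coloop of $Z$} if $Z-\set{i}$ is a coatom: equivalently, if $f_i$ appears in no linear relation supported on $Z$.

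If $H$ is a coatom of $Z$, then $\Sym W_Z$ is a polynomial ring in one variable over $\Sym W_H$. Let $\deg_H$ denote the degree in that variable, with $\deg_H0=-\infty$.

\begin{defn}
The {\em internal zonotopal space} of $Z$ is the graded vector space
\[
\PP(Z):=\set{\phi\in\Sym W_Z\colon \deg_H\phi\leq\abs{Z-H}-2\text{ for every coatom $H$ of $Z$}}.
\]
\end{defn}
Thus $\PP(Z)=0$ if $Z$ has a coloop. Otherwise $\PP(Z)_0=\K$, and
\begin{equation}\label{eq:degree1}
\PP(Z)_1=\set{\phi\in W_Z\colon \phi(\eta)=0\text{ for all $\eta\in V$ with }\abs{\set{i\in Z\colon f_i(\eta)\neq0}}=2}.
\end{equation}

We will also need the shape of the Betti table. Since $\OT(\A)$ is Cohen-Macaulay of dimension $\ell$ and $\pi(\A,-1)=0$, formula \eqref{eq:hilb} gives the bound of \cite[Thm.~3.7]{Sch11}:
\begin{equation}\label{eq:shape}
\beta_{p,j}(\A)=0\quad\text{unless}\quad p\leq n-\ell\text{ and }j\leq p+\ell-1.
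\end{equation}

\subsection{The closure in a product of lines}
For $Z\subseteq[n]$, let $V_Z$ be the image of $(f_i)_{i\in Z}\colon V\to\K^Z$, and let $\Yb_Z$ be its closure in $(\P^1)^Z$. Put $\Yb=\Yb_{[n]}$. On any of these varieties, let $D_i$ denote the Cartier divisor where the $i$th coordinate is $\infty$, and let $D_Z=\sum_{i\in Z}D_i$. The open subset of $\Yb$ on which no coordinate vanishes is $Y(\A)$, and there $D_i$ is defined by $y_i$.

The projection $\Yb_Z\to(\P^1)^B$, for $B\subseteq Z$ of size $\rho(Z)$, is birational if $B$ is independent, and is not dominant otherwise. So all multidegrees of $\Yb_Z$ are $0$ or $1$, as in \cite{AB16}, and the following special case of a theorem of Brion applies.

\begin{thm}[Theorem~1, \cite{Bri03}]\label{thm:brion}
Let $T\subseteq(\P^1)^n$ be an irreducible closed subvariety whose multidegrees are all $0$ or $1$. Then $T$ is normal and Cohen-Macaulay. If $L$ is a globally generated line bundle on $(\P^1)^n$, then $H^0((\P^1)^n,L)\to H^0(T,L)$ is surjective, and $H^q(T,L)=0$ for $q>0$. If $L$ is ample, then $H^q(T,L^{-1})=0$ for $q<\dim T$.
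\end{thm}

The boundary of $\Yb_Z$ is easy to describe. Suppose that the finite coordinates of a point of $\Yb_Z$ are indexed by $F$. These coordinates satisfy the linear relations among the corresponding forms, and $F=Z\cap\cl(F)$. Conversely, given such a set $F$, choose $\eta\in V$ so that, for $i\in Z$, we have $f_i(\eta)=0$ exactly when $i\in F$. Letting $t\to\infty$ in $v+t\eta$ shows that
\begin{equation}\label{eq:strata}
\Yb_F\times\set{\infty}^{Z-F}\subseteq\Yb_Z.
\end{equation}
In particular, the components of $\Yb_Z-V_Z$ are the divisors $E_H=\Yb_H\times\set{\infty}^{Z-H}$, where $H$ is a coatom of $Z$.

Let $\omega$ denote the canonical sheaf, and let $\vol$ denote a nonzero constant form of top degree on $V_Z$. In characteristic zero, the description of $\PP(Z)$ by sections in the next proof is due to Crowley and Proudfoot~\cite{CP25}.

\begin{prop}\label{prop:cohomology}
Let $Z\subseteq[n]$, and put $X=\cl(Z)$ and $r=\rho(Z)$.
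\begin{enumerate}
\item Pullback gives isomorphisms $H^q(\Yb_X,\OO(-D_Z))\cong H^q(\Yb,\OO(-D_Z))$, and these groups vanish for $q\neq r$.
\item Serre duality identifies the dual of $H^r(\Yb_X,\OO(-D_Z))$ with $\PP(Z)\cdot\vol$.
\item If $Z\subseteq Z'\subseteq X$, then $\PP(Z)\subseteq\PP(Z')$. This inclusion is dual to the map induced by $\OO(-D_{Z'})\subseteq\OO(-D_Z)$.
\end{enumerate}
\end{prop}
\begin{proof}
For any $Z'\supseteq Z$, consider the projection $\pi\colon\Yb_{Z'}\to\Yb_Z$. Let $L$ be an ample line bundle on $(\P^1)^Z$. By Theorem~\ref{thm:brion}, the bundles $\pi^*L^m$ have no higher cohomology for $m\geq 0$, and all of their sections come from $(\P^1)^Z$. Taking $m$ large, we get $R^q\pi_*\OO=0$ for $q>0$ and $\pi_*\OO=\OO$. Hence $\OO(-D_Z)$ has the same cohomology on $\Yb_Z$, on $\Yb_X$ and on $\Yb$. On $\Yb_Z$, which has dimension $r$, the last part of Theorem~\ref{thm:brion} applies. This proves (1).

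Next, we claim that for $Z\subseteq Z'\subseteq X$,
\begin{multline}\label{eq:sections}
H^0(\Yb_{Z'},\omega(D_Z))=\{\phi\cdot\vol\colon \phi\in\Sym W_Z,\\
\deg_H\phi\leq\abs{Z-H}-2\text{ for every coatom $H$ of $Z'$}\}.
\end{multline}
Since $\Yb_{Z'}$ is normal, we need only compute orders of poles along each $E_H$. Let $B$ consist of a basis of $H$ and one element $j\in Z'-H$. The birational projection $\Yb_{Z'}\to(\P^1)^B$ maps $E_H$ onto the divisor $f_j=\infty$, so the two divisors define the same valuation, namely $-\deg_H$. It follows that $\vol$ has a double pole along $E_H$, and that $D_Z$ contains $E_H$ with multiplicity $\abs{Z-H}$. This gives \eqref{eq:sections}.

For $Z'=Z$, the space \eqref{eq:sections} is $\PP(Z)\cdot\vol$. For $Z'=X$, it is a subspace of $\PP(Z)\cdot\vol$, because the closure of a coatom of $Z$ is a coatom of $X$. By Serre duality and the first paragraph, these two spaces have the same dimension, so they are equal. Now (2) and (3) follow from Serre duality on $\Yb_X$.
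\end{proof}

\section{A formula for the Betti numbers}
In this section we prove \eqref{eq:intro_formula}. The idea is to extend the Koszul complex of $\OT(\A)$ from the reciprocal plane to its compactification, where each term has cohomology in a single degree.

\begin{defn}
For a flat $X$, let $\PP^\bullet(X)$ be the complex of graded vector spaces with
\[
\PP^p(X)=\bigoplus_{\substack{Z\colon \cl(Z)=X,\\ \nu(Z)=p}}\PP(Z).
\]
For $i\in X-Z$, the component $\PP(Z)\to\PP(Z\cup\set{i})$ of the differential is the inclusion, multiplied by $(-1)^{\abs{\set{j\in Z\colon j<i}}}$.
\end{defn}

\begin{thm}\label{thm:formula}
For any arrangement $\A$, and all $p$ and $j$,
\[
\big(\Tor^S_p(\OT(\A),\K)_j\big)^*\cong\bigoplus_{X\in L(\A)}H^p(\PP^\bullet(X))_{j-\rho(X)}.
\]
\end{thm}
\begin{proof}
Let $\KK$ be the tensor product of the complexes $\OO_\Yb(-D_i)\to\OO_\Yb$, for $i\in[n]$, so that
\[
\KK^{-m}=\bigoplus_{\abs{Z}=m}\OO_\Yb(-D_Z).
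\]
This complex is exact away from the point $\bigcap_iD_i$, which is the origin of $Y(\A)$. On $Y(\A)$, it is the Koszul complex of $y_1,\ldots,y_n$. Its hypercohomology in degree $-p$ is therefore $\Tor_p^S(\OT(\A),\K)$, and we have a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{-m,q}=\bigoplus_{\abs{Z}=m}H^q(\Yb,\OO(-D_Z))\Rightarrow\Tor^S_{m-q}(\OT(\A),\K).
\end{equation}

We show that \eqref{eq:ss} splits according to the closure of $Z$. For a flat $X$, let $\KK_X$ be the corresponding complex on $\Yb_X$. Let $\pi\colon\Yb\to\Yb_X$ be the projection, and $\iota\colon\Yb_X\to\Yb$ its section given by \eqref{eq:strata}. Then $\pi^*\KK_X$ is the subcomplex of $\KK$ indexed by the sets $Z\subseteq X$. For $i\notin X$, the map $\OO(-D_i)\to\OO$ pulls back to zero along $\iota$, so discarding the summands with $Z\not\subseteq X$ gives a map of complexes $\iota^*\KK\to\KK_X$. Pulling back along $\iota$ and then along $\pi$, we obtain an endomorphism $\epsilon_X$ of the spectral sequence.

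On $E_1$, the map $\epsilon_X$ kills the summands with $Z\not\subseteq X$. It is the identity on the others, since $\pi^*$ is an isomorphism on them by Proposition~\ref{prop:cohomology}(1), and $\pi\circ\iota$ is the identity. By M\"obius inversion, the projection of $E_1$ onto the summands with $\cl(Z)=X$ is a linear combination of the maps $\epsilon_{X'}$. Hence \eqref{eq:ss} is a direct sum of spectral sequences indexed by flats.

By Proposition~\ref{prop:cohomology}, the summand indexed by $X$ is concentrated in the row $q=\rho(X)$, so it degenerates at $E_2$. That row is the complex dual to $\PP^\bullet(X)\cdot\vol$, and $Z$ contributes in homological degree $\abs{Z}-\rho(X)=\nu(Z)$.

Finally, all of these maps commute with the scaling action of $\K^*$ on $V$. The degree-$j$ part of the Koszul complex consists of rational functions that are homogeneous of degree $-j$. The forms in $\PP(Z)_e\cdot\vol$ are homogeneous of degree $e+\rho(X)$, so their duals contribute in degree $j=e+\rho(X)$.
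\end{proof}

We record a bound on degrees, which in characteristic zero can also be read from the Hilbert series in \cite{HR11,AP10}.

\begin{lem}\label{lem:bound}
If $Z\neq\emptyset$, then $\PP(Z)_e=0$ for $e\geq\nu(Z)$. Thus $Z$ contributes to Theorem~\ref{thm:formula} only in degrees $j<\abs{Z}$.
\end{lem}
\begin{proof}
Suppose $Z$ is a minimal counterexample, and apply Theorem~\ref{thm:formula} to the arrangement indexed by $Z$. In degree $e$, the complex of the top flat has $\PP(Z)_e$ as its only nonzero term. This produces a nonzero Betti number in degree $\rho(Z)+e\geq\abs{Z}$, contrary to \eqref{eq:shape}.
\end{proof}

\begin{cor}\label{cor:generators}
The number of minimal generators of $I(\A)$ in each degree is combinatorial. If $n-\ell\leq2$, then all of the Betti numbers are combinatorial.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:bound}, $\PP^1(X)$ is concentrated in degree zero. The degree-zero part of $\PP^\bullet(X)$ has one basis element for each spanning subset of $X$ without coloops, and its differential is given by signs, so it depends only on the matroid. If $n-\ell\leq2$, the numbers $\beta_{2,j}$ are then determined by \eqref{eq:hilb}.
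\end{proof}

\begin{example}
Let $\A$ be generic. A nonempty set $Z$ without coloops is spanning, and $\abs{Z-H}=\nu(Z)+1$ for each of its coatoms. By Lemma~\ref{lem:bound}, $\PP(Z)$ consists of all polynomials of degree less than $\nu(Z)$. So $\PP^\bullet([n])_e$ is the tensor product of $\Sym^eV^*$ with the cochain complex of a simplex, truncated to the sets of size at least $\ell+e+1$. Its only cohomology is in its first term, and
\[
\beta_{e+1,\ell+e}(\A)=\binom{n-1}{\ell+e}\binom{\ell-1+e}{\ell-1}.
\]
This agrees with the Eagon-Northcott resolution in \cite[\S4.4]{DGT14}.
\end{example}

\section{Local systems}
Here we construct arrangements for which the degree-one part of $\PP^\bullet([n])$ is the cochain complex of a given space, with twisted coefficients.

\subsection{Arrangements from coloured complexes}
Fix $c\geq3$. Let $\Sigma$ be a finite, connected, pure simplicial complex of dimension $c-1$, whose vertices are coloured by $[c]$ so that each facet $\sigma$ has one vertex $\sigma_i$ of each colour $i$. We assume that each pair of colours occurs on at least two edges. For example, the barycentric subdivision of any connected pure complex of dimension $c-1$ has these properties.

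Let $Z^1(\Sigma;\K^*)$ be the group of multiplicative cocycles. An element $g$ assigns a unit $g(b,b')$ to each ordered pair of equal or adjacent vertices, with $g(b,b')g(b',b'')=g(b,b'')$ whenever $\set{b,b',b''}$ is a face. It determines a rank-one local system $\K_g$, whose cochain complex may be described as follows. The space $C^q(\Sigma;\K_g)$ is spanned by symbols $(\tau,b)$, where $\tau$ is a $q$-face and $b\in\tau$, and
\begin{equation}\label{eq:cochains}
(\tau,b')=g(b,b')\,(\tau,b),\qquad \delta(\tau,b)=\sum_{\tau'}\pm(\tau',b).
\end{equation}
The sum runs over the $(q+1)$-faces containing $\tau$, and the signs come from ordering vertices by colour. Every rank-one local system on $\Sigma$ arises in this way.

\begin{defn}
Let $V$ have coordinates $a_{\sigma,u}$, where $\sigma$ is a facet of $\Sigma$ and $1\leq u\leq c-1$. We call the $c-1$ coordinates indexed by $\sigma$ a {\em block}, and write $a_\sigma$ for their sum. For $g\in Z^1(\Sigma;\K^*)$, put
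\[
v_{\sigma,i}=g(\sigma_1,\sigma_i),\qquad F_i=\sum_\sigma v_{\sigma,i}\,a_\sigma\qquad(1\leq i\leq c).
\]
Let $\A_g$ be the arrangement defined by $F_1,\ldots,F_c$, followed by all of the coordinates. Let $U_\Sigma$ be the set of cocycles $g$ at which every minor of the matrix $(v_{\sigma,i})$ is nonzero, apart from those that vanish on all of $Z^1(\Sigma;\K^*)$.
\end{defn}

Thus $n=\ell+c$, and the arrangements $\A_g$ for $g\in U_\Sigma$ have a common matroid $\M_\Sigma$. The point of the next lemma is that this matroid does not detect the class of $g$. Say that $\Sigma$ is {\em fine} if every connected union of at most $c$ facets lies in a contractible subcomplex.

\begin{lem}\label{lem:constant}
Suppose that $\Sigma$ is fine, or that $c=3$. Then:
\begin{enumerate}
\item $U_\Sigma$ meets every cohomology class.
\item For $g\in U_\Sigma$ and $I\subseteq[c]$ with $\abs{I}\geq2$, the vectors $(v_{\sigma,i})_{i\in I}$ and $(v_{\sigma',i})_{i\in I}$ are proportional if and only if $\sigma$ and $\sigma'$ have the same face with colours $I$.
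\item Every realization of $\M_\Sigma$ is linearly isomorphic to $\A_g$, for some $g\in U_\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Multiply $g$ by the coboundary $(b,b')\mapsto x_{b'}/x_b$, where the $x_b$ are variables. Up to scaling rows, the matrix becomes $(v_{\sigma,i}x_{\sigma_i})$, and a given minor becomes a polynomial $\Delta_g(x)$. For (1), it suffices to show that whether $\Delta_g$ is the zero polynomial does not depend on $g$.

The $1\times1$ minors are never zero. The $2\times2$ minor for facets $\sigma,\sigma'$ and colours $i,j$ is zero if the two facets share their edge with these colours, since $v_{\sigma,j}/v_{\sigma,i}=g(\sigma_i,\sigma_j)$. Otherwise, it is a sum of two terms with distinct monomials. This proves (2).

If $\Sigma$ is fine, then on the union of the facets involved in a minor, $g$ is the coboundary of some $x^0$. So $\Delta_g(x)$ is a unit multiple of $\Delta_1(x^0x)$, as required.

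If $c=3$, we claim that the minor for distinct facets $\sigma,\sigma',\sigma''$ is zero exactly when they have a common edge. One direction is clear. For the other, suppose $\Delta_g=0$. Some vertex lies in just one of the three facets, say $\sigma_i$. The coefficient of $x_{\sigma_i}$ is a unit multiple of a $2\times2$ minor, so $\sigma'$ and $\sigma''$ share the edge which omits colour $i$. Then $\sigma'_i$ also lies in just one of the facets, and the same argument shows that $\sigma$ contains that edge.

For (3), take the forms corresponding to the $a_{\sigma,u}$ as coordinates. The matroid determines which minors vanish in the coefficient matrix of the other $c$ forms. In particular, all entries are nonzero, and the rows in a block are proportional. Rescale the coordinates so that each row begins with $1$. Then the rows in the block $\sigma$ equal a common vector $(v_{\sigma,i})$. The ratio $v_{\sigma,j}/v_{\sigma,i}$ depends only on $(\sigma_i,\sigma_j)$, and it defines a cocycle in $U_\Sigma$.
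\end{proof}

By (2) and our assumption on the edges of $\Sigma$, the hyperplanes of $\A_g$ are distinct. Note also that the cocycle constructed in (3) changes by a coboundary if the forms $F_i$ are rescaled, so its class depends only on the realization.

\subsection{The Betti numbers in degree $\ell+1$}

\begin{prop}\label{prop:twisted}
Suppose that $\Sigma$ is fine or that $c=3$, and let $g\in U_\Sigma$. Then
\[
\beta_{p,\ell+1}(\A_g)=\dim_\K H^{p-1}(\Sigma;\K_g)\quad\text{for $p\geq3$},
\]
and $\beta_{2,\ell+1}(\A_g)$ is the dimension of the kernel of $C^1(\Sigma;\K_g)\to C^2(\Sigma;\K_g)$.
\end{prop}
\begin{proof}
The linear relations among the defining forms are
\begin{equation}\label{eq:relations}
\sum_i\xi_iF_i-\sum_\sigma\Big(\sum_i\xi_iv_{\sigma,i}\Big)\sum_u a_{\sigma,u}=0,\qquad \xi\in\K^c.
\end{equation}
Each involves either all or none of a block. So a set $Z$ without coloops either contains a given block or is disjoint from it. If $Z$ omits a block, then $\abs{Z}\leq n-(c-1)=\ell+1$, and by Lemma~\ref{lem:bound}, it does not contribute in degree $\ell+1$.

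The remaining sets are the sets $Z_I$, for nonempty $I\subseteq[c]$, consisting of all the coordinates and the forms $F_i$ with $i\in I$. Each is spanning and has no coloops, and $\nu(Z_I)=\abs{I}$. By Theorem~\ref{thm:formula}, we must find the cohomology of the complex $\bigoplus_I\PP(Z_I)_1$. We compute its terms using \eqref{eq:degree1}.

If $\eta\in V$ has just one nonzero coordinate, then $1+\abs{I}$ of the forms in $Z_I$ are nonzero at $\eta$. Hence $\PP(Z_I)_1=0$ if $\abs{I}=1$. If $\abs{I}\geq2$, the vectors $\eta$ in \eqref{eq:degree1} are those with exactly two nonzero coordinates, say $\eta_{\sigma,u}$ and $\eta_{\sigma',u'}$, for which
\[
\eta_{\sigma,u}v_{\sigma,i}+\eta_{\sigma',u'}v_{\sigma',i}=0\quad\text{for all $i\in I$.}
\]
By Lemma~\ref{lem:constant}(2), such a vector exists exactly when $\sigma$ and $\sigma'$, which may be equal, have the same face with colours $I$. Fix $i\in I$. Then a linear form $\sum\phi_{\sigma,u}a_{\sigma,u}$ lies in $\PP(Z_I)_1$ if and only if $\phi_{\sigma,u}/v_{\sigma,i}$ depends only on that face of $\sigma$. In other words, $\PP(Z_I)_1$ is the direct sum, over faces $\tau$ with colours $I$, of the lines spanned by
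\[
\phi_{\tau,b}:=\sum_{\sigma\supseteq\tau}g(\sigma_1,b)\,a_\sigma,\qquad b\in\tau.
\]

The cocycle condition gives $\phi_{\tau,b'}=g(b,b')\phi_{\tau,b}$. For $j\notin I$, we have $\phi_{\tau,b}=\sum_{\tau'}\phi_{\tau',b}$, where $\tau'$ runs over the faces containing $\tau$ with colours $I\cup\set{j}$. Comparing with \eqref{eq:cochains}, we see that $\PP^\bullet([n])_1$ is the complex
\[
0\to C^1(\Sigma;\K_g)\to C^2(\Sigma;\K_g)\to\cdots\to C^{c-1}(\Sigma;\K_g)\to0,
\]
with $C^{p-1}$ in degree $p$.
\end{proof}

\begin{thm}\label{thm:universal}
Let $K$ be a finite connected simplicial complex, and let $c\geq\max\set{3,\dim K+1}$. There is a simple matroid $\M$, of some rank $\ell$ and with $\ell+c$ elements, and a surjection $\A\mapsto\lambda(\A)$ from the realizations of $\M$ over $\K$ to the isomorphism classes of rank-one local systems on $K$, such that
\[
\beta_{p,\ell+1}(\A)=\dim_\K H^{p-1}(K;\lambda(\A))\qquad\text{for all $p\geq3$.}
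\]
\end{thm}
\begin{proof}
Enlarge each maximal face of $K$ to a simplex of dimension $c-1$, using new vertices. The result $K'$ is pure and homotopy equivalent to $K$. Let $\Sigma$ be an iterated barycentric subdivision of $K'$. If we subdivide often enough, then by Lebesgue's lemma every connected union of at most $c$ facets lies in the star of a vertex of $K'$, so $\Sigma$ is fine. Take $\M=\M_\Sigma$ and $\lambda(\A_g)=\K_g$, and apply Lemma~\ref{lem:constant} and Proposition~\ref{prop:twisted}.
\end{proof}

\subsection{The torus}\label{ss:torus}
We work out one case in full. Here $n-\ell=3$, the least value allowed by Corollary~\ref{cor:generators}.

\begin{example}\label{ex:torus}
Let $\Sigma$ be the torus with vertex set $(\Z/3)^2$ and the $18$ facets
\[
\set{b,\,b+(1,0),\,b+(1,1)},\qquad\set{b,\,b+(0,1),\,b+(1,1)}.
\]
Colour each vertex by the sum of its entries. Then $\ell=36$ and $n=39$. For units $\theta$ and $x_b$, define a cocycle by
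\[
g_\theta(b,b')=\theta^{d}\,x_{b'}/x_b,
\]
where $d\in\set{-1,0,1}$ represents the first entry of $b'-b$. Its monodromies around the two circles are $\theta^{\pm3}$ and $1$. So $\varepsilon:=\dim H^2(\Sigma;\K_{g_\theta})$ equals $1$ if $\theta^3=1$, and $0$ otherwise.

For general $x$, Lemma~\ref{lem:constant} gives $g_1\in U_\Sigma$, and hence $g_\theta\in U_\Sigma$ for all but finitely many $\theta$. In characteristic zero, we may take
\[
x_{(i,j)}=10^{2^{3i+j}}\quad(0\leq i,j\leq2),\qquad\theta=\pm1.
\]
Indeed, each minor is then, up to a unit, a signed sum of at most six squarefree monomials in $x$, and distinct squarefree monomials evaluate to distinct powers of $10$.

We claim that, for $g_\theta\in U_\Sigma$, the Betti table is as follows, with $\beta_{p,p+q}$ in column $p$ and row $q$.
\[
\begin{array}{r|cccc}
 &0&1&2&3\\ \hline
0&1&\cdot&\cdot&\cdot\\
32&\cdot&27&\cdot&\cdot\\
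33&\cdot&126&18&\cdot\\
34&\cdot&\cdot&270&\varepsilon\\
35&\cdot&1&9+\varepsilon&144
\end{array}
\]
To see this, consider the configuration in $\P^2$ formed by the three coordinate points and the $18$ points $v_\sigma$. By \eqref{eq:relations}, the sets without coloops are the complements of its flats, and its collinear triples were found in the proof of Lemma~\ref{lem:constant}. The nonempty sets that omit a block are of three kinds:
\begin{itemize}
\item $27$ circuits of rank $33$, from the pairs of facets that share an edge;
\item $126$ circuits of rank $34$, from the other pairs of facets;
\item $18$ sets of rank $35$ with $\nu=2$, from single facets.
\end{itemize}
A block which is disjoint from $Z$ is also disjoint from $\cl(Z)$. So these sets have distinct closures, and nothing cancels among them. This gives $\beta_{1,33}$, $\beta_{1,34}$ and $\beta_{2,35}$. For the sets $Z_I$, the degree-zero complex is the cochain complex $\K^3\to\K^3\to\K$ of a triangle, which gives $\beta_{1,36}=1$. Proposition~\ref{prop:twisted} gives the two entries in degree $37$.

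By Lemma~\ref{lem:bound}, only $\beta_{2,36}$ and $\beta_{3,38}$ remain. The polynomial $\sum(-1)^p\beta_{p,j}t^j$ is divisible by $(1-t)^3$. Two of the resulting three equations determine these entries, and the third serves as a check.
\end{example}

Recall that a graded Cohen-Macaulay algebra is {\em level} if the last module in its minimal resolution is generated in one degree.

\begin{cor}\label{cor:notcomb}
Over any algebraically closed field, none of the following is combinatorial: the total Betti numbers of $\OT(\A)$, its Cohen-Macaulay type, the level property, and the Poincar\'e series $\sum_p\dim\Tor_p^{\OT(\A)}(\K,\K)s^p$. For $\K=\C$, all of them differ for a pair of arrangements which are defined over $\Q$, and which have the same lattice and diffeomorphic complements.
\end{cor}
\begin{proof}
The first three can be read from the table in Example~\ref{ex:torus}. For the last, divide $\OT(\A)$ by $36$ general linear forms, and let $\mathfrak m$ be the maximal ideal of the quotient. Then $\mathfrak m^{36}=0$, and every Koszul homology class of positive degree is represented by a cycle with coefficients in $\mathfrak m^{32}$. The product of two such cycles is zero, so the quotient is a Golod ring~\cite[\S5.2]{Avr98}. The Poincar\'e series of $\OT(\A)$ is therefore
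\[
\frac{(1+s)^{39}}{1-154s^2-(297+\varepsilon)s^3-(144+\varepsilon)s^4}.
\]
Over $\C$, the values $\theta=1$ and $\theta=-1$ are joined by a path along which the lattice is constant, so the complements are diffeomorphic by Randell's isotopy theorem~\cite{Ran89}.
\end{proof}

\subsection{Jump loci}
It is well known that cohomology jump loci of finite complexes can be essentially arbitrary~\cite{SYZ15,Wan13}. The usual construction transfers to our setting, and gives a form of Murphy's law in the sense of Vakil~\cite{Vak06}.

\begin{cor}\label{cor:murphy}
Let $r\geq2$, and let $T\subseteq(\K^*)^r$ be the zero set of Laurent polynomials $h_1,\ldots,h_k$ with integer coefficients, where $h_1(1,\ldots,1)=1$. There is a matroid with $n-\ell=3$ whose realizations are parametrized by an open subset $U$ of a torus $(\K^*)^r\times(\K^*)^{r'}$, with the following properties. The projection $U\to(\K^*)^r$ is surjective, and $\beta_{3,\ell+1}$ exceeds its generic value exactly on the preimage of $T\cup\set{1}$.
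\end{cor}
\begin{proof}
For $h=\sum_\alpha m_\alpha t^\alpha$, let $u^h$ denote the word $\prod_\alpha(x^\alpha ux^{-\alpha})^{m_\alpha}$, in any order. Let $K$ be a triangulation of the $2$-complex of the presentation
\[
\langle x_1,\ldots,x_r,u\mid [x_i,x_j]\ (i<j),\ u^{h_1},\ldots,u^{h_k}\rangle.
\]
The condition on $h_1$ gives $H_1(K;\Z)=\Z^r$. For $\Sigma$ as in Theorem~\ref{thm:universal}, with $c=3$, the group $Z^1(\Sigma;\K^*)$ is then the product of $H^1(K;\K^*)=(\K^*)^r$ with the torus of coboundaries. Take $U=U_\Sigma$.

The differential from cellular $1$-cochains to $2$-cochains with coefficients in $\lambda\in(\K^*)^r$ is the matrix of Fox derivatives at $\lambda$, which is block diagonal. The block of the commutators has rank $r-1$ if $\lambda\neq1$, and rank $0$ if $\lambda=1$. The other block is the single column $(h_j(\lambda))$. So $\dim H^2(K;\lambda)$ jumps exactly on $T\cup\set{1}$.
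\end{proof}

The condition on $h_1$ can always be met by adjoining two variables $t,t'$ and the polynomial $t+t'-1$. So, up to a smooth factor, every singularity of a variety defined over the prime field occurs on one of these loci.

\section{Supersolvable arrangements}\label{sec:ss}
We now turn to arrangements whose Orlik-Terao algebras are Koszul. The argument is independent of Theorem~\ref{thm:formula}, and rests on the modular decomposition instead.

\subsection{A change of rings}
Let $\A_0$ be an arrangement in $V_0$, and write $B=\OT(\A_0)=S_0/I_0$. By a {\em fibre} over $\A_0$ we mean a list $b_1,\ldots,b_d\in V_0^*$ such that $b_i-b_j$ defines a hyperplane of $\A_0$ whenever $i\neq j$. To {\em attach} the fibre is to adjoin a new coordinate $w$, together with the hyperplanes $w=b_i$. In the resulting arrangement, $\A_0$ is a modular coatom, and every modular coatom is of this form.

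Let $y_{ij}\in S_0$ be the multiple of a variable that maps to $1/(b_i-b_j)$, and let $z_i$ be the variable for $1/(w-b_i)$. Put
\[
r_{ij}=z_iz_j-y_{ij}(z_i-z_j).
\]

\begin{thm}[Corollary~3.16 and Theorem~4.1, \cite{DGT14}]\label{thm:DGT}
The Orlik-Terao algebra of the arrangement obtained by attaching a fibre is $B[z_1,\ldots,z_d]/(r_{ij}\colon i<j)$. It is a free $B$-module.
\end{thm}

Let $\mathbf F$ be the minimal free resolution of this algebra over $B[z]$. By freeness, $\mathbf F\otimes_B\K$ is the minimal resolution of $\K[z]/(z_iz_j\colon i<j)$. So, for $p\geq1$, the module $\mathbf F_p$ has $p\binom{d}{p+1}$ generators, all of degree $p+1$. Since $r_{ij}\in(z)$, we have
\[
\mathbf F/(z)\mathbf F=B\oplus G,
\]
where $G$ is a complex of free $B$-modules in homological degrees $1,\ldots,d-1$, whose differentials have linear entries.

Now let $\A$ be obtained by attaching $N$ fibres over $\A_0$, each with its own new coordinate, and let $G^1,\ldots,G^N$ be the corresponding complexes. By Theorem~\ref{thm:DGT}, applied repeatedly, $\OT(\A)$ is the tensor product over $B$ of the $N$ algebras, and it is resolved by the tensor product of their resolutions. Setting all of the variables $z$ to zero gives
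\begin{equation}\label{eq:change}
\Tor^S(\OT(\A),\K)\cong\bigoplus_{J\subseteq[N]}H(G^J\otimes^{\mathbf L}_{S_0}\K),\quad\text{where }G^J=\bigotimes_{a\in J}G^a.
\end{equation}
Each summand is the limit of a spectral sequence with
\begin{equation}\label{eq:ss2}
E^1_{p,q}=\Tor_q^{S_0}(B,\K)\otimes_\K(G^J_p\otimes_B\K).
\end{equation}
Here $d^1=0$, because linear forms annihilate $\Tor^{S_0}(B,\K)$. To compute $d^2$ on the row $q=0$, lift the differential of $G^J$ to $S_0$. The square of the lift has entries in $I_0$, and their classes in $\Tor_1^{S_0}(B,\K)=I_0\otimes_{S_0}\K$ give $d^2$, up to sign. (This is the construction used by Eisenbud~\cite{Eis80} over complete intersections.)

\begin{prop}\label{prop:small}
Attaching a fibre with $d=1$, $2$ or $3$ multiplies the polynomial $\sum\beta_{p,j}s^pt^j$ by $1$, by $1+st^2$ or by $1+3st^2+2s^2t^3$, respectively. In particular, supersolvable arrangements with exponents at most $3$ have combinatorial Betti numbers.
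\end{prop}
\begin{proof}
For $N=1$ and $d\leq3$, the spectral sequence \eqref{eq:ss2} is supported in two adjacent columns, so it degenerates.
\end{proof}

\subsection{Fibres with four hyperplanes}
From now on, suppose that $\A_0$ has rank $2$, and that $d=4$ for every fibre. Let $Q$ be the space of quadrics in $I_0$. By \eqref{eq:shape}, $\Tor_q^{S_0}(B,\K)$ lies in degree $q+1$ for $q\geq1$, and $\Tor_1^{S_0}(B,\K)=Q$.

A triangle $b_i,b_j,b_k$ in a fibre gives the quadric
\[
q(b_i,b_j,b_k):=y_{ij}y_{ik}+y_{ji}y_{jk}+y_{ki}y_{kj}\in Q.
\]
Let $q_l$ denote the quadric of the triangle that omits $b_l$. Let $E$ be the $6$-dimensional vector space with basis $[ij]=[ji]$, indexed by the edges of the complete graph on $\set{1,2,3,4}$. A {\em cycle} is an array of scalars $\alpha_{kl}=-\alpha_{lk}$, for $k\neq l$, with $\sum_{l\neq k}\alpha_{kl}=0$ for each $k$. The cycles form a space of dimension $3$. For a cycle $\alpha$, put
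\begin{equation}\label{eq:gamma}
\gamma(\alpha):=\sum_{k<l}\alpha_{kl}\,(q_k-q_l)\otimes[kl]\in Q\otimes E.
\end{equation}

\begin{prop}\label{prop:coker}
The space $\Tor^S_{N+1}(\OT(\A),\K)_{2N+2}$ is isomorphic to
\[
(Q\otimes E^{\otimes N})\big/\sum_{a=1}^N\Gamma_a.
\]
Here $\Gamma_a$ is spanned by the elements $\gamma(\alpha)$ of the $a$th fibre, placed in $Q$ and the $a$th copy of $E$, tensored with arbitrary elements of the other copies.
\end{prop}
\begin{proof}
The module $G^J_p$ is zero for $p<\abs{J}$, and is generated in degree $p+\abs{J}$. So the only term of \eqref{eq:ss2} in the required bidegree is $E^1_{N,1}=Q\otimes E^{\otimes N}$, for $J=[N]$. The only differential that can affect it is $d^2\colon E^2_{N+2,0}\to E^2_{N,1}$. If we lift the differential of $G^{[N]}$ one factor at a time, the cross terms in its square cancel. It is therefore enough to show, for a single fibre, that the square of the lift has the image given by \eqref{eq:gamma}.

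Let $\partial_1,\partial_2,\partial_3$ be lifts to $S_0[z]$ of the differentials of $\mathbf F$, with $\partial_1[ij]=r_{ij}$. For distinct $i,j,k$, set
\[
\sigma_{k|ij}=z_k[ij]+y_{ij}([ik]-[jk]).
\]
Expanding, we find
\[
\partial_1\sigma_{k|ij}=\big(z_iz_jz_k-y_{ij}y_{ik}z_i-y_{ji}y_{jk}z_j-y_{ki}y_{kj}z_k\big)+q(b_i,b_j,b_k)\,z_k.
\]
The expression in parentheses is symmetric in $i,j,k$. So, if $m_i+m_j+m_k=0$,
\begin{equation}\label{eq:d1d2}
\partial_1(m_i\sigma_{i|jk}+m_j\sigma_{j|ik}+m_k\sigma_{k|ij})=q(b_i,b_j,b_k)\,(m_iz_i+m_jz_j+m_kz_k).
\end{equation}
These combinations are thus syzygies over $B[z]$. Modulo the variables $y$, they give the $8$-dimensional space of linear syzygies of the monomials $z_iz_j$, so we may use them to label the generators of $\mathbf F_2$.

In the same way, the three generators of $\mathbf F_3$ may be labelled by cycles $\alpha$, with
\[
\partial_3(\alpha)\equiv\sum_lz_l\Big(\sum_{k\neq l}\alpha_{lk}\,\sigma_{k|ij}\Big)\pmod{(y)},
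\]
where $\set{i,j}$ is the complement of $\set{k,l}$, and each inner sum is read as a generator of $\mathbf F_2$. Indeed, modulo $(y)$, the map $\partial_2$ sends the right-hand side to $\sum_{l,k}\alpha_{lk}z_lz_k[ij]=0$, and these elements span a space of dimension $3$.

The entries of $\partial_2\partial_3$ are quadrics that vanish in $B[z]$, so $\partial_2\partial_3(\alpha)=\sum_{k<l}t_{kl}[kl]$ with $t_{kl}\in Q$. Now compute the terms of $\partial_1\partial_2\partial_3(\alpha)$ that are quadratic in $z$, in two ways. Using \eqref{eq:d1d2}, we obtain
\[
\sum_{k<l}t_{kl}\,z_kz_l=\sum_{l}\sum_{k\neq l}\alpha_{lk}\,q_l\,z_lz_k.
\]
Hence $t_{kl}=\alpha_{kl}(q_k-q_l)$, as claimed.
\end{proof}

We do not need the exact dimension of this quotient. When each fibre is repeated many times, it is governed by a much smaller space. For a fibre $P$, let $Q_P\subseteq Q$ be the span of the differences $q_k-q_l$.

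\begin{lem}\label{lem:estimate}
Let $\A$ be obtained by attaching $m$ copies of each of the fibres $P_1,\ldots,P_k$. Put $N=km$ and $D=\dim Q/(Q_{P_1}+\cdots+Q_{P_k})$. Then
\[
D\leq 6^{-N}\beta_{N+1,2N+2}(\A)\leq D+3k(5/6)^m.
\]
\end{lem}
\begin{proof}
Each $\Gamma_a$ lies in $(\sum_iQ_{P_i})\otimes E^{\otimes N}$, which gives the lower bound.

For the upper bound, let $\psi\colon E\to\K$ take the value $1$ on $[12]$, $[23]$ and $[34]$, and $0$ on the other edges. Those other edges form a spanning tree, so a cycle may have arbitrary values $\alpha_{12},\alpha_{23},\alpha_{34}$. Hence, for any fibre $P$, the map $(1\otimes\psi)\circ\gamma$ has image $Q_P$. Choose a basis $e_0,\ldots,e_5$ of $E$ with $\psi(e_0)=1$ and $\psi(e_i)=0$ for $i>0$. Then for each $q\in Q_P$, some $\gamma(\alpha)$ equals $q\otimes e_0$ plus terms involving $e_1,\ldots,e_5$.

For a word $\mu\in\set{0,\ldots,5}^N$, let $e_\mu$ be the corresponding basis vector of $E^{\otimes N}$. Let $C_\mu$ be a complement in $Q$ to the sum of the spaces $Q_P$, taken over the fibres in the positions where $\mu$ has a zero. By induction on the number of zeros, the spaces $C_\mu\otimes e_\mu$ span the quotient in Proposition~\ref{prop:coker}.

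Say that $\mu$ {\em misses} $P_i$ if it has no zero in the $m$ positions of $P_i$. Since $\dim Q_{P_i}\leq3$, the dimension of $C_\mu$ exceeds $D$ by at most three times the number of fibres $P_i$ that $\mu$ misses. The proportion of words that miss a given $P_i$ is $(5/6)^m$. Summing over $\mu$ completes the proof.
\end{proof}

\subsection{A cycle of fibres}
Dilating a triangle by $\theta$ does not change the three hyperplanes that it determines, but it multiplies its quadric by $\theta^{-2}$. We exploit this by arranging five fibres in a cycle which closes up only after a dilation.

Choose $a_1,\ldots,a_5$ in a $2$-dimensional space $V_0^*$, so that the $15$ forms $a_i$ and $a_i-a_j$, for $i<j$, are pairwise independent. For $\theta\in\K^*$, put $a_6=\theta a_1$ and $a_7=\theta a_2$. Let $\A_0$ be defined by the forms
\begin{equation}\label{eq:base}
a_i,\qquad a_i-a_{i+1},\qquad a_i-a_{i+2}\qquad(1\leq i\leq5).
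\end{equation}
Call $\theta$ {\em admissible} if these $15$ forms are pairwise independent. The value $\theta=1$ is admissible, and so all but finitely many values are. The lists
\[
P_i=(0,a_i,a_{i+1},a_{i+2})\qquad(1\leq i\leq5)
\]
are fibres over $\A_0$. Let $\A(\theta)$ be obtained by attaching $15$ copies of each. It has $315$ hyperplanes and rank $77$.

\begin{thm}\label{thm:ss}
For admissible $\theta$, the arrangements $\A(\theta)$ are supersolvable, and they all have the same intersection lattice. However,
\[
\beta_{76,152}(\A(\theta))\geq77\cdot6^{75}\quad\text{if and only if}\quad\theta^2=1.
\]
\end{thm}
\begin{proof}
An arrangement of rank $2$ is supersolvable, and attaching a fibre preserves this property. After a fibre is attached, the rank of a set which contains some new hyperplanes $w=b_i$ is one more than the rank of the set obtained by replacing them with the hyperplanes of their differences $b_i-b_j$. Each such difference is a multiple of a member of the list \eqref{eq:base}, whose position in the list does not depend on $\theta$. By induction, neither does the matroid.

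By \eqref{eq:hilb}, we have $\dim Q=\binom{14}{2}=91$. The four quadrics of the fibre $P_i$ are $T_i$, $T_{i+1}$, $T'_i$ and $T''_i$, where
\[
T_i=q(0,a_i,a_{i+1}),\qquad T'_i=q(0,a_i,a_{i+2}),\qquad T''_i=q(a_i,a_{i+1},a_{i+2}),
\]
and $T_6=\theta^{-2}T_1$. Index the forms \eqref{eq:base} by the edges of the complete graph on $\set{0,1,\ldots,5}$, reading the subscripts $6$ and $7$ as $1$ and $2$. The $15$ quadrics $T_i,T'_i,T''_i$, for $1\leq i\leq5$, come from distinct triangles of this graph. So no two have a monomial in common, and they are linearly independent.

The space $\sum_iQ_{P_i}$ is spanned by the ten elements $T'_i-T_i$ and $T''_i-T_i$, together with
\[
T_1-T_2,\quad T_2-T_3,\quad T_3-T_4,\quad T_4-T_5,\quad T_5-\theta^{-2}T_1.
\]
Its dimension is $14$ if $\theta^2=1$, and $15$ otherwise. In Lemma~\ref{lem:estimate}, then, $D=77$ in the first case and $D=76$ in the second. Since $k=5$, $m=15$ and $15\cdot(5/6)^{15}<1$, the result follows.
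\end{proof}

\begin{example}
In characteristic zero, let $a_i=s_ix_1+s_i^2x_2$, where $(s_1,\ldots,s_5)=(1,2,4,7,12)$. For twelve of the forms \eqref{eq:base}, the ratio of the two coefficients does not depend on $\theta$, and these ratios are $1,2,3,4,5,6,7,9,11,12,16,19$. The other three ratios are $8,13,14$ for $\theta=1$, and $47/5,71/5,17$ for $\theta=2$. So $\A(1)$ and $\A(2)$ are supersolvable arrangements over $\Q$ with the same lattice and different Betti numbers.
\end{example}

Our examples have large rank, and within each family the algebras are either all Koszul or all fail to be quadratic. We leave the following open.

\begin{question}
Are the graded Betti numbers of $\OT(\A)$ combinatorial for arrangements of rank $3$? Is the Koszul property of $\OT(\A)$ combinatorial? By Corollary~\ref{cor:generators}, the property of being quadratic is.
\end{question}

\end{document}
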